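# Transfer of orbital integrals for the metaplectic group via the Cayley transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wen-Wei Li's transfer theorem for metaplectic groups over all local fields of characteristic zero, and of his fundamental lemma for units. A closed formula for the transfer factor in Cayley coordinates replaces its descent to the centralizers of semisimple elements. As in the original proof, standard and nonstandard endoscopy for Lie algebras are taken as known.

## 1. Introduction

To stabilize a trace formula one must first match orbital integrals with stable orbital integrals on endoscopic groups. For the metaplectic cover $\tilde G$ of $G=\mathrm{Sp}(2n)$, these are the split groups $H=\mathrm{SO}(2n'+1)\times \mathrm{SO}(2n''+1)$ with $n'+n''=n$. After work of Adams [Ad98] and Renard [Re98, Re99] over $\mathbb R$, Li [Li11] defined a transfer factor $\Delta$ over every local field of characteristic zero. He proved the transfer and the fundamental lemma for units, which are Theorems 4.1 and 4.2 below.

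Li's proof, the only general one known to us, deduces the real case from Renard's theorems. In the $p$-adic case it descends to the centralizer of each semisimple element, a product of unitary and symplectic groups. Its main work [Li11, §7] is to descend $\Delta$ term by term and compare the result with the transfer factors of these groups.

We use the Cayley transform $C(\delta)=2(\delta-1)(\delta+1)^{-1}$ instead. On its whole domain, $\Delta$ is a character phase times a Langlands–Shelstad factor of $\mathfrak{sp}(2n)$. It therefore suffices to separate the eigenvalues near $-1$ from all the others. For the resulting decomposition $\delta=(\delta_+,\delta_-)$, Theorem 5.2 gives an identity of the form
$$\Delta=\theta(\tilde\delta)\cdot\lambda(d'd'')\cdot\kappa\big(C(\delta_+)\big)\cdot\kappa\big(C(-\delta_-)\big).$$
Here $\theta$ is a smooth genuine class function, $\lambda(d'd'')$ depends only on two square classes, and the two terms $\kappa$ are symplectic Lie algebra transfer factors. Transfer follows by one argument for all local fields, and the fundamental lemma follows by splitting lattices.

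The following ingredients of [Li11] are no longer needed:

- the classification of singular semisimple classes, and the descent of $\Delta$ at each of them;
- endoscopy for unitary groups;
- the exponential map and the topological Jordan decomposition;
- the Langlands–Shelstad local characterization of stable orbital integrals;
- Renard's two transfer theorems.

We keep Li's final step, modelled on [Wa08], which combines standard and nonstandard endoscopy for Lie algebras. These results about linear groups, which rest on Ngô's theorem in the $p$-adic case, are stated in §4.3 and are not reproved. No result of [Li11] is assumed.

Three of our lemmas are known, and we include proofs. Lemma 3.1 is due to Thomas [Th13], Lemmas 3.2 and 3.3 appear in [Li11, §4], and we also rederive Waldspurger's formula [Wa01, Ch. X] as Lemma 4.5. The germ of Proposition 5.1 at the identity is contained in [Li11, §7]. The Cayley transform plays a similar role for relative orbital integrals in [Zh14, Le20].

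The paper is organized as follows.

- §2 describes regular conjugacy classes by polynomials.
- §3 treats the character of the Weil representation.
- §4 states the theorems and the Lie algebra results we use.
- §5 proves the formula for $\Delta$.
- §6 deduces the transfer and the fundamental lemma.

### Conventions

**Local fields.** $F$ is a local field of characteristic zero, $\psi$ is a nontrivial additive character, and $(\cdot,\cdot)_F$ is the Hilbert symbol. If $F$ is non-archimedean, $\mathfrak o\supset\mathfrak p$ are its ring of integers and maximal ideal, and $p$ is the residual characteristic.

**Reductive groups.** We identify groups with their $F$-points. Orbital integrals $J_M$ on a group $M$ or its Lie algebra include the factor $|D_M|^{1/2}$, where $D_M$ is the Weyl discriminant. Their sum over a stable class is $J^{\rm st}_M$.

**Quadratic forms.** $\mathbb H$ is the hyperbolic plane, and $\gamma_\psi(q)$ is the Weil index of $\psi(q/2)$. Put $\lambda(d)=\gamma_\psi(\langle1,-d\rangle)$ for $d\in F^\times/F^{\times2}$. By [We64], $\gamma_\psi$ is a character of the Witt group, and
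$$\gamma_\psi(\langle u,-ud\rangle)=(u,d)_F\,\lambda(d),\qquad \lambda(dd')=\lambda(d)\lambda(d')(d,d')_F.\tag{1.1}$$

## 2. Semisimple conjugacy classes in classical groups

### 2.1 Polynomials and the Cayley transform

Let $M$ be a symplectic or special orthogonal group of rank $m$. An element $g\in M$ has eigenvalues $t_i^{\pm1}$, and an element $X\in\mathfrak m$ has eigenvalues $\pm z_i$, for $1\le i\le m$. In odd dimension there is one more eigenvalue, $1$ or $0$ respectively. Put
$$Q_g(x)=\prod_i(x-t_i-t_i^{-1}),\qquad P_X(y)=\prod_i(z_i^2-y),$$
$$d(Q)=Q(2)Q(-2),\qquad d(P)=P(0).$$
Factors of these polynomials are always normalized in the same way. We call a polynomial *regular* if it is separable and $d\ne0$, and then view $d$ as a square class. An element is called regular if its polynomial is.

For regular polynomials put $A_Q=F[x]/(Q)$ and $A_P=F[y]/(P)$. Define
$$\operatorname{sgn}_Q(u)=(u,x^2-4)_{A_Q},\qquad \operatorname{sgn}_P(u)=(u,y)_{A_P},$$
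taking the product of the Hilbert symbols of the field factors. The projection formula gives
$$\operatorname{sgn}_Q(u)=(u,d(Q))_F,\qquad \operatorname{sgn}_P(u)=(u,d(P))_F\qquad(u\in F^\times).\tag{2.1}$$

The Cayley transform $C(g)=2(g-1)(g+1)^{-1}$ is an equivariant isomorphism from $\{g\in M:\det(g+1)\ne0\}$ onto $\{X\in\mathfrak m:\det(2-X)\neq0\}$. On the roots of the polynomials it acts by
$$y=4\,\frac{x-2}{x+2}.\tag{2.2}$$
Thus, for regular $g$, the polynomials $Q_g$ and $P_{C(\pm g)}$ have the same algebra $A$, the same character $\operatorname{sgn}$ and the same class $d$.

Let $B_P=A_P[z]/(z^2-y)$, with norm $N:B_P\to A_P$. In each of our groups, the centralizer of a regular element is the corresponding norm one torus $T_P$. We use the same Haar measure on $T_P$ in all of them, compatibly with factorizations of $P$.

Put $V_{b,d}=(b-1)\mathbb H\oplus\langle1,-d\rangle$ for $b\geq1$. For $b=0$ we allow only $d=1$ and put $V_{0,1}=0$. Then
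$$(a\mathbb H\oplus\langle d\rangle)\oplus V_{b,d}\simeq(a+b)\mathbb H\oplus\langle1\rangle.\tag{2.3}$$
The Pfaffian and Kostant's section give the following facts for regular $P$ of degree $b\ge1$.

- In $\mathfrak{sp}(2b)$ and in split $\mathfrak{so}(2b+1)$, the elements with polynomial $P$ form one stable class.
- If $P$ occurs in $\mathfrak{so}(V)$ with $\dim V=2b$, then $d(P)=(-1)^b\det V$.
- In $\mathfrak{so}(V_{b,d(P)})$, the elements with polynomial $P$ form two stable classes, exchanged by any isometry of determinant $-1$.

### 2.2 The symplectic Lie algebra

For regular $P$ with roots $y_1,\dots,y_m$, define a linear form on $A_P$ by
$$\ell_P(u)=\sum_i\frac{u(y_i)}{\prod_{j\ne i}(y_j-y_i)} .$$
The pairing $\ell_P(uv)$ is nondegenerate, and Lagrange interpolation gives
$$\ell_P(y^k)=0\quad(0\le k\le m-2),\qquad \ell_P((-y)^{m-1})=1.\tag{2.4}$$

Let $(W,\langle\cdot|\cdot\rangle)$ be a symplectic space and let $X\in\mathfrak{sp}(W)$ have polynomial $P$. Then $F[X]=B_P$, the adjoint involution is $z\mapsto-z$, and $W=B_Pw$ for some vector $w$. Define $c_X\in A_P$ by
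$$\langle Xuw|w\rangle=\ell_P(c_Xu)\qquad(u\in A_P).$$
The nondegenerate quadratic form $q[X]=\langle X\cdot|\cdot\rangle$ is then given by
$$q[X](vw)=\ell_P(c_XN(v))\qquad(v\in B_P).\tag{2.5}$$
Hence $c_X$ is invertible, and changing $w$ multiplies it by a norm. The map $X\mapsto c_X$ identifies the conjugacy classes with polynomial $P$ with $A_P^\times/NB_P^\times=H^1(F,T_P)$, compatibly with the action of this group (cf. [Wa01, I.7]). For a factor $R$ of $P$, put
$$\kappa_R(X)=\operatorname{sgn}_R(c_X).$$

If $P=P'P''$ and $X=(X',X'')$ accordingly, then $\ell_P(0,u)=\ell_{P''}(u/P'(y))$. Therefore
$$c_{X''}=c_X/P'(y)\quad\text{in }A_{P''}.\tag{2.6}$$

## 3. The character of the Weil representation

### 3.1 Character formulas

Let $\dim W=2n$ and $G=\mathrm{Sp}(W)$. Let $\rho$ be the Schrödinger representation, so that $\rho(w)\rho(w')=\psi(\frac12\langle w|w'\rangle)\rho(w+w')$. Consider the group of pairs $\tilde\delta=(\delta,\omega(\tilde\delta))$, where $\delta\in G$ and $\omega(\tilde\delta)$ is a unitary operator conjugating $\rho(w)$ to $\rho(\delta w)$. For every even $\mathbf f$ it contains the metaplectic cover $\tilde G$ of $G$ with kernel $\mu_{\mathbf f}$. We fix any such $\mathbf f$.

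A function $f$ on $\tilde G$ is *genuine* if $f(\varepsilon\tilde\delta)=\varepsilon f(\tilde\delta)$ for $\varepsilon\in\mu_{\mathbf f}$, and *anti-genuine* if $f(\varepsilon\tilde\delta)=\varepsilon^{-1}f(\tilde\delta)$.

Let $\Theta=\Theta^++\Theta^-$ be the character of the Weil representation $\omega=\omega^+\oplus\omega^-$. We use the following standard description of it ([Th13], [AP14]; see also [LP22, §2]). Where $\det(\delta-1)\ne0$, the function $\Theta$ is smooth and nonzero, its phase is locally constant on $\tilde G$, and
$$\omega(\tilde\delta)=\Theta(\tilde\delta)\int_W\psi\Big(\tfrac14\big\langle(\delta+1)(\delta-1)^{-1}w\,\big|\,w\big\rangle\Big)\rho(w)\,dw .\tag{3.1}$$
The measure is self-dual. The coefficient of $\rho(w)$ in (3.1) is the *Weyl symbol* of $\omega(\tilde\delta)$; its integral against a Schwartz function $\phi$ is $\operatorname{tr}(\omega(\tilde\delta)\rho(\phi))$.

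In the group of pairs, lift $-1\in G$ to the parity operator $|2|^{-n}\int_W\rho(w)\,dw$, which acts by $\pm1$ on $\omega^\pm$. Define
$$\theta^\pm(\tilde\delta)=\frac{\Theta(\pm\tilde\delta)}{|\Theta(\pm\tilde\delta)|}=\frac{\Theta^+\pm\Theta^-}{|\Theta^+\pm\Theta^-|}(\tilde\delta)\qquad(\det(\delta\mp1)\ne0).$$
These are locally constant genuine class functions. If $\delta$ preserves an orthogonal decomposition $W_1\oplus W_2$, we write $\tilde\delta=(\tilde\delta_1,\tilde\delta_2)$ when $\omega(\tilde\delta)=\omega(\tilde\delta_1)\otimes\omega(\tilde\delta_2)$. In that case $\theta^\pm(\tilde\delta)=\theta^\pm(\tilde\delta_1)\theta^\pm(\tilde\delta_2)$.

**Lemma 3.1.** *If $\det(\delta^2-1)\neq0$, then $\theta^+(\tilde\delta)=\theta^-(\tilde\delta)\,\gamma_\psi(q[C(\delta)])$.*

*Proof.* Multiplication by the parity operator sends a Weyl symbol $k$ to
$$v\longmapsto|2|^{-n}\int_W k(w)\,\psi(\tfrac12\langle w|v\rangle)\,dw.$$
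Put $X=C(\delta)$. The symbol in (3.1) is $\Theta(\tilde\delta)\psi(\frac12q[X^{-1}])$, and $q[X^{-1}](Xv)=-q[X](v)$. Weil's formula for the Fourier transform of a Gaussian, evaluated at $0$, shows that $\Theta(-\tilde\delta)$ is a positive multiple of $\Theta(\tilde\delta)\gamma_\psi(q[X])^{-1}$. ∎

For the next lemma, suppose that $p$ is odd and $\psi$ has conductor $\mathfrak o$. Let $K$ be the stabilizer of a self-dual lattice $L\subset W$. Then $\rho(\mathbf 1_L)$ is a projector of rank one. The usual splitting $K\subset\tilde G$ is the one that acts trivially on its image.

**Lemma 3.2.** *If $\delta\in K$ and $(\delta\mp1)L=L$, then $\theta^\pm(\delta)=1$.*

*Proof.* If $(\delta-1)L=L$, the Gaussian in (3.1) equals $1$ on $L$. So $\Theta(\tilde\delta)=\operatorname{tr}(\omega(\tilde\delta)\rho(\mathbf 1_L))$, which is $1$ for the lift lying in $K$. Since $\Theta(-1)>0$, this also shows that the parity operator is the lift of $-1\in K$. The case of $\theta^-$ follows on replacing $\delta$ by $-\delta$. ∎

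### 3.2 The Weil index of $q[X]$

**Lemma 3.3.** *If $X\in\mathfrak{sp}(W)$ has regular polynomial $P$, then $\gamma_\psi(q[X])=\lambda(d(P))\,\kappa_P(X)$.*

*Proof.* Apply (1.1) to each field factor of $A_P$, with the additive character $\psi\circ\ell_P$. By (2.5), we get $\gamma_\psi(q[X])=\kappa_P(X)\,\gamma_\psi(\ell_P\circ N)$.

We may assume $m=\deg P\ge1$. By (2.4), the vectors $1,z,\dots,z^{m-2}$ span a totally isotropic subspace for $\ell_P\circ N$. The vector $z^{m-1}$ is orthogonal to it and has value $1$. Hence $\ell_P\circ N\simeq(m-1)\mathbb H\oplus\langle1,e\rangle$ for some $e$.

Since $N(u+vz)=u^2-yv^2$, the determinant of this form is $N_{A_P/F}(-y)=(-1)^md(P)$ modulo squares. Thus $e=-d(P)$. ∎

## 4. Endoscopy

### 4.1 The transfer factor

Fix $n'+n''=n$ and the split group $H=\mathrm{SO}(2n'+1)\times\mathrm{SO}(2n''+1)$. To $\gamma=(\gamma',\gamma'')\in H$ attach
$$Q'(x)=Q_{\gamma'}(x),\qquad Q''(x)=(-1)^{n''}Q_{\gamma''}(-x).$$
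The element $\gamma$ is *$G$-regular* if $Q'Q''$ is regular. Its stable class is then determined by $(Q',Q'')$, and it *corresponds* to those $\delta\in G$ with $Q_\delta=Q'Q''$.

This factorization decomposes $\tilde\delta$ as $(\tilde\delta',\tilde\delta'')$. Li's transfer factor is
$$\Delta(\gamma,\tilde\delta)=\theta^-(\tilde\delta')\,\theta^+(\tilde\delta'')\,\Delta_0(Q',Q''),\qquad \Delta_0(Q',Q'')=\operatorname{sgn}_{Q''}\!\Big(\frac{Q'(x)}{Q'(-2)}\Big).\tag{4.1}$$
We also write it as $\Delta(Q',Q'';\tilde\delta)$.

In [Li11, §5.3] the argument of the sign is written $P_{a'}(a'')(-a'')^{-n'}\det(\delta'+1)$. There $P_{a'}(t)=t^{n'}Q'(t+t^{-1})$, and $a''$ is to be read as the eigenvalue of $\delta''$, as in [Li11, §§6–7]. That expression equals $Q'(x)Q'(-2)$, so the definitions agree.

### 4.2 Statements of the transfer and the fundamental lemma

For anti-genuine $f$ and $G$-regular $\gamma$, put
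$$J_{H,\tilde G}(\gamma,f)=\sum_{\delta}\Delta(\gamma,\tilde\delta)J_{\tilde G}(\tilde\delta,f).$$
The sum runs over the conjugacy classes corresponding to $\gamma$, and the lifts $\tilde\delta$ are arbitrary.

**Theorem 4.1 (Transfer).** *For every anti-genuine $f\in C_c^\infty(\tilde G)$ there is $f^H\in C_c^\infty(H)$ such that*
$$J_{H,\tilde G}(\gamma,f)=J_H^{\rm st}(\gamma,f^H)$$
*for all $G$-regular $\gamma$. If $F$ is archimedean, the same holds with the Harish-Chandra Schwartz spaces in place of $C_c^\infty$.*

By the *unramified case* we mean, as in [Li11, §5.5], that $\psi$ has conductor $\mathfrak o$ and that $p$ is odd and large relative to $n$ (see [Wa08, 4.4] for a bound). Hyperspecial subgroups then get volume $1$. Let $f_K$ be the anti-genuine function supported on $\mu_{\mathbf f}K$ and equal to $1$ on $K$.

**Theorem 4.2 (Fundamental lemma for units).** *In the unramified case, $\mathbf 1_{K_H}$ is a transfer of $f_K$ for every hyperspecial subgroup $K_H\subset H$.*

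Apart from $p\neq2$, the size of $p$ enters the proof only through the next two theorems, in ranks at most $n$.

### 4.3 The case of Lie algebras

Below, $\mathbf 1$ denotes the characteristic function of the set of Lie algebra elements preserving a given self-dual lattice.

The group $H_0=\mathrm{Sp}(2a)\times\mathrm{SO}(V_{b,d})$ is endoscopic for $\mathrm{Sp}(2m)$, where $m=a+b$. An element $Y=(Y',Y'')\in\mathfrak h_0$ corresponds to a regular $X\in\mathfrak{sp}(2m)$ if $P_X=P_{Y'}P_{Y''}$. The endoscopic character of $H^1(F,T_{P_X})$ is $\operatorname{sgn}_{P_{Y''}}$. Let $\Delta_{\rm LS}$ be the Langlands–Shelstad factor without $\Delta_{IV}$, normalized by a pinning. In the unramified case we take the pinning to be integral.

**Theorem 4.3 (Standard endoscopy).** *For $\varphi\in C_c^\infty(\mathfrak{sp}(2m))$ there is $\varphi_0\in C_c^\infty(\mathfrak h_0)$ such that*
$$\sum_X\Delta_{\rm LS}(Y,X)J(X,\varphi)=J^{\rm st}(Y,\varphi_0)$$
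*whenever $P_{Y'}P_{Y''}$ is regular. In the unramified case, if $d$ is a unit and $\varphi=\mathbf 1$, one can take $\varphi_0=\mathbf 1$.*

**Theorem 4.4 (Nonstandard endoscopy).** *For $\varphi\in C_c^\infty(\mathfrak{sp}(2a))$ there is a function $\varphi_1\in C_c^\infty(\mathfrak{so}(2a+1))$, on the split form, such that $J^{\rm st}(X,\varphi)=J^{\rm st}(Y,\varphi_1)$ whenever $P_X=P_Y$ is regular. In the unramified case, if $\varphi=\mathbf 1$, one can take $\varphi_1=\mathbf 1$.*

Both theorems also hold for products of such pairs, including factors that are left unchanged.

The statements about $\mathbf 1$ are [Ng10, Théorèmes 1 and 2] together with [Wa06]. The $p$-adic transfers follow by [Wa97] and [Wa08, 1.6, 1.8]. (Passing from $\mathrm{Spin}$ to $\mathrm{SO}$ changes stable orbital integrals on the Lie algebra only by a constant.)

The archimedean statements come from the work of Shelstad and Bouaziz [Sh79, Sh82, Bo94a, Bo94b]. See [CL25, §2] for Theorem 4.3. Theorem 4.4 holds there because the jump relations characterizing stable orbital integrals do not involve root lengths [Wa14, 5.1].

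**Lemma 4.5.** *We have $\Delta_{\rm LS}(Y,X)=\pm\kappa_{P_{Y''}}(X)$, with a sign independent of $X$ and $Y$. In the unramified case with $d$ a unit, the sign is $+$.*

*Proof.* Both sides transform by the endoscopic character under stable conjugation of $X$. By [Ko99], $\Delta_{\rm LS}=1$ on the Kostant section. This section lies in $e_-+\mathfrak b$, where $\mathfrak b$ is a Borel subalgebra and $e_-$ is a sum of negative simple root vectors.

Let $w$ span the line stabilized by $\mathfrak b$. For $X\in e_-+\mathfrak b$, the vector $w$ is cyclic, and
$$\langle X^jw|w\rangle=0\quad(j<2m-1),\qquad \langle X^{2m-1}w|w\rangle=\langle e_-^{2m-1}w|w\rangle.$$
By (2.4), $c_X$ is the constant $c_0=(-1)^{m-1}\langle e_-^{2m-1}w|w\rangle$. By (2.1), the sign is $(c_0,d)_F$. For an integral pinning and primitive $w$, the constant $c_0$ is a unit. ∎

## 5. The transfer factor in Cayley coordinates

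Throughout this section $Q_\delta=Q'Q''$ is regular.

### 5.1 One block

Put $X=C(\delta)$ and $\check X=C(-\delta)=4X^{-1}$. Their polynomials inherit factorizations $P=P'P''$ and $\check P=\check P'\check P''$. Write $d'=d(Q')$, $d''=d(Q'')$ and $d=d'd''$.

**Proposition 5.1.** *We have*
$$\Delta(Q',Q'';\tilde\delta)=\theta^-(\tilde\delta)\,\lambda(d'')\,\kappa_{P''}(X)=\theta^+(\tilde\delta)\,\lambda(d')\,\kappa_{\check P'}(\check X).$$

*Proof.* By Lemma 3.1, Lemma 3.3 and (2.6),
$$\theta^-(\tilde\delta')\theta^+(\tilde\delta'')=\theta^-(\tilde\delta)\,\gamma_\psi(q[X''])=\theta^-(\tilde\delta)\,\lambda(d'')\,\kappa_{P''}(X)\operatorname{sgn}_{P''}(P'(y)).$$
For corresponding roots $x'$ of $Q'$ and $y'$ of $P'$, formula (2.2) gives $\frac{x-x'}{-2-x'}=\frac{y'-y}{4-y}$. Hence
$$\frac{Q'(x)}{Q'(-2)}=\frac{P'(y)}{(4-y)^{n'}}.$$
As $4-y=N(2-z)$, it follows that $\Delta_0=\operatorname{sgn}_{P''}(P'(y))$. The two signs cancel in (4.1), which proves the first equality.

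For the second, identify $A_{\check P}$ with $A_P$ by $\check y=16/y$, and use the same cyclic vector $w$. The definitions give
$$\ell_{\check P}(u)=\ell_P\big(P(0)(-y/16)^{n-1}u/y\big),\qquad \langle\check Xuw|w\rangle=\ell_P(4c_Xu/y).$$
Since $-y=N(z)$, we get $c_{\check X}=d\,c_X$ modulo norms. By (2.1), $\kappa_{\check P'}(\check X)=(d,d')_F\,\kappa_{P'}(X)$.

Lemmas 3.1 and 3.3 also give $\theta^+(\tilde\delta)=\theta^-(\tilde\delta)\lambda(d)\kappa_{P'}(X)\kappa_{P''}(X)$. The last expression in the proposition is therefore
$$\theta^-(\tilde\delta)\,\kappa_{P''}(X)\,\lambda(d)\lambda(d')(d,d')_F.$$
By (1.1), $\lambda(d)\lambda(d')(d,d')_F=\lambda(dd')=\lambda(d'')$. ∎

### 5.2 Two blocks

Consider factorizations $Q'=Q'_+Q'_-$ and $Q''=Q''_+Q''_-$, of degrees $n'_\pm$ and $n''_\pm$. Assume that
$$\frac{Q'_+(x)}{Q'_+(-2)}\in A_{Q''_-}^{\times2},\qquad \frac{Q'_-(x)}{(x+2)^{n'_-}}\in A_{Q''_+}^{\times2},\qquad \frac{Q'_-(2)}{4^{n'_-}}\in F^{\times2}.\tag{S}$$
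In our applications the roots of $Q'_-Q''_-$ are close to $-2$ and the other roots are not, so all three ratios are close to $1$.

Put $Q_\pm=Q'_\pm Q''_\pm$. Decompose $W=W_+\oplus W_-$ and $\tilde\delta=(\tilde\delta_+,\tilde\delta_-)$ accordingly, and set
$$X_\pm=C(\pm\delta_\pm),\qquad P_{X_\pm}=P'_\pm P''_\pm,\qquad \theta(\tilde\delta)=\theta^-(\tilde\delta_+)\,\theta^+(\tilde\delta_-).$$

**Theorem 5.2.** *Under* (S),
$$\Delta(Q',Q'';\tilde\delta)=\theta(\tilde\delta)\;\lambda\big(d(Q'_-)\,d(Q''_+)\big)\;\kappa_{P''_+}(X_+)\;\kappa_{P'_-}(X_-).$$

*Proof.* The functions $\theta^\pm$ are multiplicative, and $\Delta_0$ is multiplicative in each variable. So
$$\Delta(Q',Q'';\tilde\delta)=\Delta(Q'_+,Q''_+;\tilde\delta_+)\,\Delta(Q'_-,Q''_-;\tilde\delta_-)\,\Delta_0(Q'_+,Q''_-)\,\Delta_0(Q'_-,Q''_+).$$
The third factor is $1$ by (S). The element $x+2=(1+t)(1+t^{-1})$ is a norm, so by (S) and (2.1) the fourth factor is
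$$\operatorname{sgn}_{Q''_+}(Q'_-(-2))=\big(d(Q'_-),d(Q''_+)\big)_F.$$
Apply the first formula of Proposition 5.1 to $\tilde\delta_+$ and the second to $\tilde\delta_-$, and conclude by (1.1). ∎

## 6. Transfer

### 6.1 Charts

Let $\mathcal A_m\simeq F^m$ be the space of monic polynomials of degree $m$. A *chart* is an open set $U\subset\mathcal A_{m_+}\times\mathcal A_{m_-}$ on which multiplication is injective and
$$Q_+(-2)\,Q_-(2)\operatorname{Res}(Q_+,Q_-)\ne0.\tag{6.1}$$
The Jacobian of multiplication is the resultant up to sign, so $U$ is identified with an open subset of $\mathcal A_{m_++m_-}$. Every pair satisfying (6.1) lies in arbitrarily small charts.

Let $E=E_+\oplus E_-$ be an orthogonal sum of symplectic spaces of dimensions $2m_+,2m_-$, or of quadratic spaces of dimensions $2m_++1,2m_-$. Let $M$ and $M_\pm$ be their symplectic or special orthogonal groups. Put
$$\Omega=\{X=(C(g_+),C(-g_-)):\ g_\pm\in M_\pm,\ (Q_{g_+},Q_{g_-})\in U\}\subset\mathfrak m_+\times\mathfrak m_- ,$$
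and write $g(X)=(g_+,g_-)\in M$. The set $\Omega$ is the inverse image of an open set of pairs $(P_+,P_-)$, which we identify with $U$. Let $\Omega^\natural$ be the set of $M$-conjugates of elements of $g(\Omega)$.

We need to compare discriminants. Up to signs and powers of $2$, they are as follows.

| Type | $D(g)$ | $D(X)$ |
|---|---|---|
| symplectic | $\operatorname{disc}(Q)\,Q(2)\,Q(-2)$ | $\operatorname{disc}(P)\,P(0)$ |
| odd orthogonal | $\operatorname{disc}(Q)\,Q(2)$ | $\operatorname{disc}(P)\,P(0)$ |
| even orthogonal | $\operatorname{disc}(Q)$ | $\operatorname{disc}(P)$ |

Under the Cayley transform we have
$$y_i-y_j=\frac{16(x_i-x_j)}{(x_i+2)(x_j+2)},\qquad P(0)=\frac{4^mQ(2)}{Q(-2)},\qquad dz=\frac{4}{x+2}\,\frac{dt}{t}.$$
This proves the following statement.

**(D)** *The ratio $D_{M_+\times M_-}(X)/D_M(g(X))$, and the Jacobian $dX/dg$ along a maximal torus, are products of powers of $\pm2$ and of the three factors in* (6.1).

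The next lemma is Harish-Chandra's submersion argument.

**Lemma 6.1.** *The set $\Omega^\natural$ is open. For every $f\in C_c^\infty(\Omega^\natural)$ there is $\varphi\in C_c^\infty(\Omega)$, and for every such $\varphi$ there is such an $f$, with*
$$J_M(g,f)=\sum_{X}J_{M_+\times M_-}(X,\varphi)$$
*for all regular $g\in M$. The sum runs over the conjugacy classes $X$ in $\Omega$ with $g(X)$ conjugate to $g$. The same holds for a product of two such groups.*

*Proof.* By (6.1), $g_+$ and $g_-$ have no common eigenvalue. So $\operatorname{Ad}(g(X))-1$ is invertible on $\mathfrak m/(\mathfrak m_+\times\mathfrak m_-)\simeq\operatorname{Hom}(E_+,E_-)$. Therefore $\pi(h,X)=hg(X)h^{-1}$ is a submersion of $M\times\Omega$ onto $\Omega^\natural$.

For $\alpha\in C_c^\infty(M\times\Omega)$, define $f$ and $\phi$ by $f\,dg=\pi_*(\alpha\,dh\,dX)$ and $\phi(X)=\int_M\alpha(h,X)\,dh$. Every $f\in C_c^\infty(\Omega^\natural)$ and every $\phi\in C_c^\infty(\Omega)$ arises from some $\alpha$.

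The measures $f\,dg$ and $\phi\,dX$ have the same image on the set of regular conjugacy classes of $M$. By the Weyl integration formula, this means
$$|D_M(g)|^{1/2}J_M(g,f)=\sum_X|D_{M_+\times M_-}(X)|^{1/2}J(X,\phi)\,|dX/dg|.$$
By (D), the factor $|D_{M_+\times M_-}(X)/D_M(g(X))|^{1/2}|dX/dg|$ extends to a smooth positive invariant function on $\Omega$. Take for $\varphi$ its product with $\phi$. The proof for products is identical. ∎

### 6.2 Proof of the transfer

Let $f\in C_c^\infty(\tilde G)$ be anti-genuine, and view $J_{H,\tilde G}(\cdot,f)$ as a function $\Phi(Q',Q'')$. The roots of $Q'Q''$ are bounded on its support, so $\Phi$ vanishes outside a compact subset of $\mathcal A_{n'}\times\mathcal A_{n''}$. By a partition of unity, it suffices to prove the following.

*Every point of $\mathcal A_{n'}\times\mathcal A_{n''}$ has a neighbourhood $U'\times U''$ such that $\beta\Phi$ is a stable orbital integral on $H$ for all $\beta\in C_c^\infty(U'\times U'')$.*

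**Step 1: choice of charts.** At the given point, let $Q'_-$ and $Q''_-$ be the largest powers of $x+2$ dividing $Q'$ and $Q''$. The pairs $(Q'_+,Q'_-)$, $(Q''_+,Q''_-)$ and $(Q_+,Q_-)$ satisfy (6.1). Choose charts $U'$, $U''$ and $U$ around them, such that blockwise multiplication maps $U'\times U''$ into $U$.

At the given point, the three ratios in (S) take the value $1$ at all the relevant roots. Elements close enough to $1$ are squares, uniformly in finite extensions of $F$. By continuity of roots, we may shrink $U'$ and $U''$ so that (S) holds on $U'\times U''$ whenever $Q'Q''$ is regular.

**Step 2: removing the cover.** For $G$ and the chart $U$, we have $\Omega^\natural=\{\delta:Q_\delta\in U\}$, and $X\mapsto g(X)$ is bijective on conjugacy classes. Fix $\beta$. Multiplying $f$ by a cutoff function of $Q_\delta$, we may assume that $f$ is supported above $\Omega^\natural$, without changing $\beta\Phi$.

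By (6.1), the function $\theta$ of §5.2 is defined at every point above $\Omega^\natural$, regular or not. It is genuine, and it is conjugation invariant by transport of structure. It is smooth, because its pullback by the submersion $\pi$ is smooth. Thus $\theta f\in C_c^\infty(\Omega^\natural)$.

Lemma 6.1 turns $\theta f$ into a function $\varphi$ on $\mathfrak{sp}(W_+)\times\mathfrak{sp}(W_-)$. By Theorem 5.2,
$$\beta\Phi=\lambda\big(d(Q'_-)d(Q''_+)\big)\,\beta\Psi,\qquad \Psi=\sum_{P_{X_\pm}=P'_\pm P''_\pm}\kappa_{P''_+}(X_+)\,\kappa_{P'_-}(X_-)\,J\big((X_+,X_-),\varphi\big).$$

**Step 3: transfer on the Lie algebra.** Let $\mathbf d=(d',d'')$ be a pair of square classes, with $d'=1$ if $n'_-=0$ and $d''=1$ if $n''_+=0$. By (2.3), $H$ contains
$$H_{\mathbf d}=\big(\mathrm{SO}(2n'_++1)\times\mathrm{SO}(V_{n'_-,d'})\big)\times\big(\mathrm{SO}(2n''_-+1)\times\mathrm{SO}(V_{n''_+,d''})\big),$$
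with split odd factors.

Apply Theorem 4.3 and Lemma 4.5, with $(a,b,d)=(n'_+,n''_+,d'')$ on $W_+$ and $(a,b,d)=(n''_-,n'_-,d')$ on $W_-$. Then apply Theorem 4.4 to the two symplectic factors. We obtain $\varphi_{\mathbf d}\in C_c^\infty(\mathfrak h_{\mathbf d})$ such that
$$J^{\rm st}(Y,\varphi_{\mathbf d})=\Psi(Q',Q'')$$
whenever the four components of $Y$ have polynomials $P'_+,P'_-,P''_-,P''_+$, in that order.

**Step 4: return to $H$.** Use the chart $U'$ for $\gamma'$. For $\gamma''$ use the chart obtained from $U''$ by substituting $-x$ for $x$ and exchanging the two blocks. The Cayley coordinates of $\gamma$ then have exactly the polynomials $P'_+,P'_-,P''_-,P''_+$.

Regard $\beta$ as a function on $\mathfrak h_{\mathbf d}$. Then $\beta\varphi_{\mathbf d}$ has compact support in the corresponding set $\Omega$, and Lemma 6.1 turns it into $f_{\mathbf d}\in C_c^\infty(H)$.

Let $e$ be the number of nonzero integers among $n'_-$ and $n''_+$. Summing the identity of Lemma 6.1 over a stable class of $H$ gives the sum over all classes in $\mathfrak h_{\mathbf d}$ with the given polynomials. By §2.1,
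$$J_H^{\rm st}(\gamma,f_{\mathbf d})=\begin{cases}2^e\,(\beta\Psi)(Q',Q'')&\text{if }(Q',Q'')\in U'\times U''\text{ and }(d(Q'_-),d(Q''_+))=\mathbf d,\\0&\text{otherwise.}\end{cases}$$
So $\beta\Phi$ is the stable orbital integral of the finite sum $2^{-e}\sum_{\mathbf d}\lambda(d'd'')f_{\mathbf d}$. This proves Theorem 4.1 for $C_c^\infty$, over every $F$. ∎

### 6.3 Schwartz functions

Let $F$ be archimedean, and view all groups as real groups. On the regular part of a Cartan subgroup, consider the Schwartz seminorms
$$\sup\,(1+\sigma)^k\,|\partial(u)J|,$$
where $\sigma$ is Harish-Chandra's length function and $\partial(u)$ is an invariant differential operator on the Cartan subgroup. We use two classical facts.

1. These seminorms of $J_{\tilde G}(\cdot,f)$ are continuous on the Schwartz space of $\tilde G$ [HC75, §17].
2. Among stably invariant functions with finite seminorms, the stable orbital integrals of Schwartz functions on $H$ are characterized by smoothness across non-imaginary walls and jump relations across imaginary walls [Sh79, Theorem 4.7]. These conditions pass to limits, so this space is complete for the seminorms.

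As $\gamma$ runs over a maximal torus of $H$, the corresponding classes $\delta$ are the images of $\gamma$ under finitely many embeddings of that torus in $G$, translated by $(1,-1)$. By (4.1), $\Delta$ is locally constant of modulus one along each of them. By the first fact, the seminorms of $J_{H,\tilde G}(\cdot,f)$ on the $G$-regular set are continuous in $f$.

Approximate an anti-genuine Schwartz function $f$ by anti-genuine functions $f_k\in C_c^\infty(\tilde G)$, with transfers $f_k^H$. The $G$-regular set is dense in every maximal torus, so $J_H^{\rm st}(\cdot,f_k^H)$ is a Cauchy sequence. By the second fact, its limit is $J_H^{\rm st}(\cdot,f^H)$ for a Schwartz function $f^H$. This limit equals $J_{H,\tilde G}(\cdot,f)$ on the $G$-regular set, which completes the proof of Theorem 4.1. ∎

### 6.4 Proof of the fundamental lemma for units

Assume that we are in the unramified case.

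**Lemma 6.2.** *Let $M$ be the symplectic or odd special orthogonal group of a space $E$, and let $K_M$ be the stabilizer of a self-dual lattice. Let $g\in M$ be regular, with $Q_g=Q_+Q_-$, where $Q_\pm\in\mathfrak o[x]$ and the product in* (6.1) *is a unit. Put*
$$E_-=\ker Q_-(g+g^{-1}),\qquad E_+=E_-^\perp,\qquad g_\pm=g|_{E_\pm},\qquad X_\pm=C(\pm g_\pm).$$
*Then $J_M(g,\mathbf 1_{K_M})=J(X_+,\mathbf 1)\,J(X_-,\mathbf 1)$ if both $E_\pm$ contain self-dual lattices. Otherwise $J_M(g,\mathbf 1_{K_M})=0$.*

*Proof.* The group $M$ acts transitively on self-dual lattices. If $T$ is the centralizer of $g$, it follows that
$$J_M(g,\mathbf 1_{K_M})=|D_M(g)|^{1/2}\sum_{\Lambda}\operatorname{vol}(\operatorname{Stab}_T\Lambda)^{-1},$$
where $\Lambda$ runs over the $g$-stable self-dual lattices modulo $T$. The same formula holds for $X_\pm$, and the discriminant factors agree by (D).

The polynomials $(x-2)Q_+$ and $Q_-$ generate the unit ideal of $\mathfrak o[x]$. So the projectors onto $E_\pm$ lie in $\mathfrak o[g+g^{-1}]$, and each $\Lambda$ splits as a sum $\Lambda_+\oplus\Lambda_-$ of self-dual lattices.

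The operators $1\pm g_\pm$ and $2-X_\pm=4(1\pm g_\pm)^{-1}$ have integral characteristic polynomials and unit determinants. By Cayley–Hamilton, $\mathfrak o[g_\pm]=\mathfrak o[X_\pm]$. Hence $g_\pm$ and $X_\pm$ preserve the same lattices, and the sum factors as claimed. ∎

For regular $P$ of degree $b$, let $S^{\rm odd}(P)$ be the stable orbital integral of $\mathbf 1$ at $P$ on split $\mathfrak{so}(2b+1)$. If $d(P)$ has even valuation, let $S^{\rm ev}(P)$ be the analogous integral on $\mathfrak{so}(V_{b,d(P)})$; it is the same for the two stable classes. Otherwise put $S^{\rm ev}(P)=0$.

**Lemma 6.3.** *If $P_1P_2$ is regular, then in the symplectic Lie algebra*
$$\sum_{P_X=P_1P_2}\kappa_{P_2}(X)\,J(X,\mathbf 1)=S^{\rm odd}(P_1)\,S^{\rm ev}(P_2).$$

*Proof.* If $d(P_2)$ has even valuation, combine Theorem 4.3, Theorem 4.4 and Lemma 4.5.

Otherwise we argue as in [Ko86, 7.5]. Choose a unit $u$ with $(u,d(P_2))_F=-1$, and conjugate by a similitude of the self-dual lattice with ratio $u$. This preserves $J(X,\mathbf 1)$ and multiplies $c_X$ by $u$. By (2.1) it changes the sign of the sum, which therefore vanishes. ∎

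*Proof of Theorem 4.2.* Since $H$ is adjoint, its hyperspecial subgroups are conjugate. We may thus take $K_H$ to be a product of stabilizers of self-dual lattices. If $Q'Q''\notin\mathfrak o[x]$, both sides vanish.

Otherwise $Q'$ and $Q''$ are integral. Hensel's lemma gives $Q'=Q'_+Q'_-$ with $Q'_-\equiv(x+2)^{n'_-}\bmod\mathfrak p$ and $Q'_+(-2)\in\mathfrak o^\times$, and likewise for $Q''$. The ratios in (S) are congruent to $1$ modulo the maximal ideals, so they are squares because $p$ is odd. The product in (6.1) is a unit for each of $Q'$, $Q''$ and $Q'Q''$.

If $\delta\in K$ has polynomial $Q'Q''$, then $L=L_+\oplus L_-$ as in the proof of Lemma 6.2. Since $\rho(\mathbf 1_L)=\rho(\mathbf 1_{L_+})\otimes\rho(\mathbf 1_{L_-})$, the splitting of $K$ is compatible with those attached to $L_\pm$. Lemma 3.2 then gives $\theta(\delta)=1$. Hence $\theta f_K=\mathbf 1_K$ on every class corresponding to $\gamma$. By Theorem 5.2 and Lemmas 6.2 and 6.3,
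$$J_{H,\tilde G}(\gamma,f_K)=\lambda\big(d(Q'_-)d(Q''_+)\big)\,S^{\rm odd}(P'_+)\,S^{\rm ev}(P''_+)\,S^{\rm odd}(P''_-)\,S^{\rm ev}(P'_-).\tag{6.2}$$
This vanishes unless $d(Q'_-)$ and $d(Q''_+)$ have even valuation. In that case the factor $\lambda$ is the Weil index of a unimodular form, and equals $1$.

Now apply Lemma 6.2 to each class in the stable class of $\gamma'$. Unimodular quadratic spaces are classified by dimension and determinant. So a class can contribute only if $d'=d(Q'_-)$ has even valuation and $E_-\simeq V_{n'_-,d'}$. In that case $E_+\simeq n'_+\mathbb H\oplus\langle d'\rangle$, by (2.3) and Witt cancellation.

In odd dimension $\mathrm O=\{\pm1\}\times\mathrm{SO}$. The classes with such $E_\pm$ therefore correspond to pairs consisting of an $\mathrm{SO}(E_+)$-class with polynomial $P'_+$ and an $\mathrm O(E_-)$-class with polynomial $P'_-$. By §2.1, the latter classes correspond bijectively to the $\mathrm{SO}(E_-)$-classes in one stable class.

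The same argument applies to $\gamma''$, with the blocks exchanged as in Step 4. We obtain
$$J_H^{\rm st}(\gamma,\mathbf 1_{K_H})=S^{\rm odd}(P'_+)\,S^{\rm ev}(P'_-)\cdot S^{\rm odd}(P''_-)\,S^{\rm ev}(P''_+),$$
which equals (6.2). ∎
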